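\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\renewcommand{\S}{{\mathbb S}}
\def\boB{{\mathcal B}}
\def\boF{{\mathcal F}}
\def\boG{{\mathcal G}}
\def\boW{{\mathcal W}}
\def\loc{{\rm loc}}
\def\cqfd{\hfill$\Box$}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{A short construction of constant mean curvature $n$-noids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
{\em Abstract: we give a short and self-contained proof that $n$ Delaunay ends with small
balanced weights can be attached to a round sphere, and that the resulting surfaces are
embedded when the weights are positive and the ends are far enough apart.}
\bigskip

\section{Introduction}
Kapouleas \cite{kapouleas} produced a large class of complete surfaces of constant mean
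curvature one (CMC-1) in $\R^3$ by a singular perturbation argument. His most basic
configuration is a single sphere carrying $n$ half Delaunay surfaces with thin necks.
Traizet \cite{traizet} returned to this configuration with the loop group method of
Dorfmeister, Pedit and Wu \cite{dpw}. He obtained a smooth family of such surfaces and
described their weights, axes and embeddedness.
\medskip

As the necks close, each end degenerates into an infinite chain of spheres, and much of
the work in the known proofs goes into controlling this degeneration. The purpose of this
paper is to show that no analysis of the necks is needed. We prove Theorem 1 of
\cite{traizet} in the following, slightly more precise, form.

\begin{theorem}
\label{main}
Let $u_1,\dots,u_n$, $n\geq 3$, be distinct points of the unit sphere $\S^2$ and let
$\tau_1,\dots,\tau_n$ be non-zero real numbers such that
\begin{equation}
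\label{balancing}
\tau_1u_1+\dots+\tau_nu_n=0.
\end{equation}
Put $\Sigma=\S^2\setminus\{u_1,\dots,u_n\}$. For some $\varepsilon>0$, there are proper
CMC-1 immersions $f_t:\Sigma\to\R^3$, $0<t<\varepsilon$, such that $(t,x)\mapsto f_t(x)$
is smooth and the genus zero surfaces $M_t=f_t(\Sigma)$ satisfy:
\begin{enumerate}[1.]
\item At $u_i$, $M_t$ has a Delaunay end of weight exactly $8\pi t\tau_i$. Its axis is
the half-line $b_{i,t}+[0,\infty)u_i$, where $b_{i,t}=O(t)$.
\item $M_t$ is Alexandrov-embedded when all $\tau_i$ are positive.
\item $M_t$ is embedded when, in addition, any two of the vectors $u_i$ make an angle
greater than $\frac{\pi}{3}$.
\end{enumerate}
\end{theorem}

In \cite{traizet}, the weights and the directions of the axes are prescribed only in the
limit $t\to0$. The earlier work closest to ours is the following.
\begin{enumerate}[1.]
\item The proof in \cite{traizet} solves a monodromy problem in a loop group. It then
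relies on two further papers for the ends: \cite{krs} for the asymptotics and
\cite{raujouan} for their uniformity in $t$. From \cite{traizet,raujouan} we take the idea
of treating a whole end on a punctured disk which does not shrink with $t$.
\item Mazzeo and Pacard \cite{mp} invert the Jacobi operator of a half Delaunay surface
uniformly in the necksize. The isothermal coordinates, the bound on the potential and the
choice of a decay rate between $1$ and $2$ come from their work. In \cite{mp}, and in
\cite{mpp} where an end is added to a non-degenerate surface, the pieces are joined by
matching Cauchy data along shrinking circles. Symmetric three-ended examples near a sphere
are used in \cite{jleli-pacard}. Kleene \cite{kleene} has a version of Cauchy data
matching which is differentiable at necksize zero.
\item Solving the equation modulo a finite dimensional space, and removing the error by
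balancing, goes back to \cite{kapouleas}. The flux formula is that of Korevaar, Kusner and
Solomon \cite{kks}.
\end{enumerate}
\medskip

We use no result of these papers, only textbook analysis. We cut and paste the Delaunay
surfaces onto the sphere at a {\em fixed} distance from the points $u_i$, and we correct
the error by one application of the contraction principle. Three observations keep the
argument short.
\begin{enumerate}[1.]
\item Whatever the necksize, the Jacobi operator of a Delaunay surface is inverted by a
Neumann series around one operator with constant coefficients (Lemma \ref{cylinder}). The
nonlinear terms are controlled by the single inequality $r\geq e^{-s}/2$ on the radius
(Lemma \ref{graph}). So the only linear problem to be solved is on the round sphere.
\item The weights and directions of the ends are never adjusted. There is no finite
dimensional system to solve: the obstruction vanishes by Stokes' theorem and
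\eqref{balancing}.
\item Embeddedness follows from the monotonicity of two functions along the meridians.
\end{enumerate}
The argument does not produce a DPW potential for the surfaces, which was a separate aim
of \cite{traizet}.

\section{Background}
\subsection{Mean curvature and flux}
Let $f$ be an immersion of an oriented surface, with unit normal $\nu$ and area form $dA$.
The mean curvature $H$ is half the trace of $d\nu$, so $H=1$ on $\S^2$ with its outward
normal. If $H\equiv1$, the derivative of $2(1-H)$ in the direction of a vector field $Y$
is $(\Delta+|d\nu|^2)\langle Y,\nu\rangle$. For any $f$ we have
$d(f\times df)=2\nu\,dA$ and $d(\nu\times df)=2H\nu\,dA$, hence
\begin{equation}
\label{flux}
d\big((f-\nu)\times df\big)=2(1-H)\,\nu\,dA.
\end{equation}
The integral of $(f-\nu)\times df$ on a closed curve is called its flux. It does not
change when $f$ is translated.

\subsection{Delaunay surfaces}
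\label{delaunay}
Let $(e_1,e_2,u)$ be a positive orthonormal basis and
$e(\theta)=\cos\theta\,e_1+\sin\theta\,e_2$. For $|\tau|\leq\frac1{16}$, let
$(r,h,\varphi)(s)$ be the solution of
\begin{equation}
\label{ode}
r'=-r\sin\varphi,\qquad h'=r\cos\varphi,\qquad \varphi'=2r-\cos\varphi
\end{equation}
with $r(0)=\frac12(1+\sqrt{1-4\tau})$ and $h(0)=\varphi(0)=0$. Set
$$X_\tau(s,\theta)=r\,e(\theta)+h\,u,\qquad
N_\tau(s,\theta)=\cos\varphi\,e(\theta)+\sin\varphi\,u.$$
The immersion $X_\tau$ has metric $r^2(ds^2+d\theta^2)$, normal $N_\tau$ and principal
curvatures $\varphi'/r$ and $\cos\varphi/r$, so it is CMC-1. It depends smoothly on
$\tau$, and $X_0=(\cosh s)^{-1}e(\theta)+\tanh s\,u$ parametrises
$\S^2\setminus\{\pm u\}$. For $\tau\neq0$ it is a Delaunay surface. We need the following
consequences of \eqref{ode}.
\begin{enumerate}[1.]
\item The function $r\cos\varphi-r^2$ is constant, equal to $\tau$. Together with
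$|r'|\leq r$, this gives
\begin{equation}
\label{radius}
h'=r^2+\tau,\qquad 0<r\leq2,\qquad r\geq\tfrac12e^{-s}\quad\mbox{for }s\geq0.
\end{equation}
\item We have $r^2|dN_\tau|^2=\varphi'^2+\cos^2\varphi=2\cos^2\varphi-4\tau$. So $r^2$
times the Jacobi operator is
\begin{equation}
\label{jacobi}
\partial_s^2+\partial_\theta^2+1+U_\tau,\qquad\mbox{where}\quad
U_\tau=\cos2\varphi-4\tau,\quad|U_\tau|\leq\tfrac54.
\end{equation}
\item If $\tau\neq0$, the level set $\{r>0,\ r\cos\varphi-r^2=\tau\}$ is a compact curve
in $\R\times\R/2\pi\Z$ without equilibrium points. So $(r,\varphi\bmod2\pi)$ is periodic.
The period $T(\tau)$ is smooth in $\tau$, because $\varphi'(0)\neq0$. Since
$2h'=(\sin\varphi)'+\cos^2\varphi$, we have $h\to+\infty$ as $s\to+\infty$.
\item The circle $\{s=s_0\}$, as the boundary of $\{s\leq s_0\}$, is oriented by
decreasing $\theta$. Its flux is $2\pi r(\cos\varphi-r)u=2\pi\tau u$.
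\end{enumerate}
An end has Delaunay type, with weight $2\pi\tau\neq0$ and axis $b+[0,\infty)u$, if it has
a parametrisation which converges exponentially to $X_\tau+b$ as $s\to+\infty$, together
with its derivatives. This is the normalisation of \cite{traizet}, in which the cylinder
has weight $\pi/2$.

\subsection{Normal graphs}
Throughout the paper,
$$\mu=\sqrt{3/2}\in(1,2),$$
and $Jv=(v,\nabla v,\nabla^2v)$ is the $2$-jet of a function $v$. On $\R\times\S^1$ it is
computed in the coordinates $(s,\theta)$. Let $m=e^{-\mu s}/r$. For $s\geq0$ we have
$0<m\leq2$ by \eqref{radius}, and $m'=(\sin\varphi-\mu)m$. Together with \eqref{ode}, this
shows that {\em all derivatives of $r$, $\varphi$ and $m$ are bounded on $[0,\infty)$,
uniformly in $\tau$}.

\begin{lemma}
\label{graph}
There are $\delta_0>0$ and a smooth function $\Phi(r,\varphi,m,p)$ on the compact set
$[0,2]\times\R/2\pi\Z\times[0,2]\times\{|p|\leq\delta_0\}$, vanishing for $p=0$ and
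independent of $\tau$, with the following property. Where $s\geq0$ and
$|Jv|\leq\delta_0$, the map $X_\tau+e^{-\mu s}vN_\tau$ is an immersion transverse to
$N_\tau$, and its mean curvature satisfies
$$2e^{\mu s}r^2(1-H)=\Phi(r,\varphi,m,Jv).$$
\end{lemma}
Proof: we write vectors in the orthonormal frame $(e,e',u)$. By \eqref{ode}, the first and
second derivatives of $X_\tau$ are $r$ times smooth functions of $(r,\varphi)$, and those
of $N_\tau$ are smooth functions of $(r,\varphi)$. Hence for $Y=X_\tau+wN_\tau$, the
vectors $r^{-1}\partial Y$ and $r^{-1}\partial^2Y$ are smooth functions of
$(r,\varphi,Jw/r)$, up to and including $r=0$. When $Jw=0$, the vectors $r^{-1}Y_s$,
$r^{-1}Y_\theta$ and $N_\tau$ are orthonormal. The mean curvature is homogeneous of degree
$-1$ in $(\partial Y,\partial^2Y)$. So, for $|Jw|/r$ small,
$$2r(1-H)=\Psi(r,\varphi,Jw/r)$$
with $\Psi$ smooth. Moreover $\Psi(r,\varphi,0)=0$, because every solution of \eqref{ode}
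with $r>0$ gives a CMC-1 surface. If $w=e^{-\mu s}v$, then $Jw/r=m\,\ell(Jv)$ for a fixed
linear map $\ell$. It remains to take
$$\Phi(r,\varphi,m,p)=m^{-1}\Psi(r,\varphi,m\,\ell(p))
=\int_0^1\partial_p\Psi\big(r,\varphi,\lambda m\,\ell(p)\big)\,\ell(p)\,d\lambda.$$
\cqfd
\medskip

By \eqref{jacobi}, the linearisation of $v\mapsto\Phi(r,\varphi,m,Jv)$ at $v=0$ is
$P+U_\tau$, where
$$P=(\partial_s-\mu)^2+\partial_\theta^2+1.$$

\section{Functional spaces}
We write $\boW^k$ for the Sobolev space of functions with $k$ derivatives in $L^2$, and
$\|\cdot\|_k$ for its norm. We begin with the cylinder $\R\times\S^1$.

\begin{lemma}
\label{cylinder}
Let $U$ be a function on $\R\times\S^1$, bounded in $C^2$, with $|U|\leq\frac54$. Then
$P+U:\boW^4\to\boW^2$ is an isomorphism. The norm of its inverse is bounded in terms of
$\|U\|_{C^2}$.
\end{lemma}
Proof: on $e^{i(\zeta s+k\theta)}$, with $(\zeta,k)\in\R\times\Z$, the operator $P$ acts
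as multiplication by $(i\zeta-\mu)^2-k^2+1$. The squared modulus of this number is
$$(k^2-\tfrac52)^2+\zeta^4+(2k^2+1)\zeta^2.$$
This is at least $\frac94$ and is comparable to $(1+\zeta^2+k^2)^2$. So
$P:\boW^{j+2}\to\boW^j$ is an isomorphism for all $j$, and $P^{-1}$ has norm at most
$\frac23$ on $L^2$. Then $UP^{-1}$ has norm at most $\frac56$ on $L^2$. By the Neumann
series, $(P+U)v=y$ has a unique solution $v\in\boW^2$, and $\|v\|_2\leq C\|y\|_0$. Finally
$v=P^{-1}(y-Uv)$ gives $\|v\|_4\leq C\|y\|_2$.\cqfd
\medskip

We now turn to $\Sigma$. For each $i$, we complete $u=u_i$ to a positive orthonormal basis
and use $x=X_0(s,\theta)$ to define coordinates near $u_i$. The puncture is at
$s=+\infty$. Fix $\sigma\geq1$ such that the $n$ caps $\{s\geq\sigma-1\}$ are disjoint,
and let $E_i$ be the cap $\{s\geq\sigma\}$ around $u_i$. Let $\chi_i:\Sigma\to[0,1]$ be a
smooth function of $s$, equal to $1$ on $E_i$ and to $0$ outside the $i$-th cap
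$\{s\geq\sigma-1\}$. Put $\chi_0=1-\sum_{i=1}^n\chi_i$. This function is non-negative,
not identically zero, and has compact support in $\Sigma$.

The spaces $\boW^k$ on $\Sigma$ refer to a fixed metric which equals $ds^2+d\theta^2$ on
each $E_i$. By the Sobolev embedding, $\sup|Jv|\leq C\|v\|_4$ and
$\boW^4\subset C^{2,1/2}_{\loc}$. Our unknown lies in the Hilbert space
$$\boB=\Big\{\xi=(v,b,a)\in\boW^4\times(\R^3)^n\times\R^3:\ b_1+\dots+b_n=0\Big\}.$$

\section{The equation}
From now on $t\geq0$ is small, and $C$ denotes constants which do not depend on $t$. Near
$u_i$, we use the notation of Section \ref{delaunay} with
$$u=u_i,\qquad\tau=4t\tau_i.$$
Define on $\Sigma$
$$S_t=\chi_0\,x+\sum_{i=1}^n\chi_iX_{4t\tau_i},\qquad
\rho_t=\chi_0+\sum_{i=1}^n\chi_i\,r,\qquad
\omega=\chi_0+\sum_{i=1}^n\chi_i\,e^{-\mu s}.$$
The map $S_t$ is smooth in $(t,x)$ and $S_0(x)=x$. For small $t$ it is an immersion; let
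$\nu_t$ be its normal. For $\xi=(v,b,a)\in\boB$ small, let $H$ be the mean curvature of
$$f_{t,\xi}=S_t+\sum_{i=1}^n\chi_ib_i+\omega\,v\,\nu_t.$$
We shall solve the equation $\boF_t(\xi)=0$, where
$$\boF_t(\xi)=\omega^{-1}\rho_t^2\,\big(2(1-H)-\chi_0\langle a,x\rangle\big).$$
The vector $b_i$ translates the $i$-th end. The vector $a$ compensates for the kernel of
the Jacobi operator of $\S^2$, and will turn out to be zero.

\begin{proposition}
\label{bounds}
There is $\delta>0$ such that for small $t$, $\boF_t$ is a smooth map from the ball
$\|\xi\|<2\delta$ of $\boB$ to $\boW^2$, and on this ball
$$\|\boF_t(0)\|_2\leq Ct,\qquad\|d^2\boF_t\|\leq C.$$
The coefficients of $L_t:=d\boF_t(0)$ are smooth in $(t,x)$, and
$L_t\xi=(P+U_{4t\tau_i})v$ on $E_i$.
\end{proposition}
Proof: on a compact part of $\Sigma$, the value of $\boF_t(\xi)$ at $x$ is a smooth
function of $(x,t,b,a,Jv(x))$. On $E_i$ it equals $\Phi(r,\varphi,m,Jv)$, by Lemma
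\ref{graph} and because $H$ is invariant under translations. The derivatives of $r$,
$\varphi$ and $m$ are bounded uniformly in $t$. So Lemma \ref{composition} of the appendix
gives the smoothness of $\boF_t$ and the bound on $d^2\boF_t$. The function $\boF_t(0)$
is supported in the fixed annuli $\{\sigma-1\leq s\leq\sigma\}$, is smooth in $(t,x)$ and
vanishes for $t=0$. This gives the first bound.\cqfd

\section{Solving the linearised equation at $t=0$}
Let $\Delta$ be the Laplacian of the round sphere. We have
\begin{equation}
\label{L0}
L_0\xi=\omega^{-1}\rho_0^2\big((\Delta+2)\psi-\chi_0\langle a,x\rangle\big),\qquad
\psi=\omega v+\sum_{i=1}^n\chi_i\langle b_i,x\rangle.
\end{equation}
The kernel of $\Delta+2$ on $\S^2$ consists of the linear functions $\langle c,x\rangle$.
A linear function is determined by its value and gradient at $u_i$, and these can be
prescribed freely.

\begin{proposition}
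\label{t0}
$L_0:\boB\to\boW^2$ is an isomorphism.
\end{proposition}
Proof: assume $L_0\xi=0$. The function $\psi$ is bounded, so its singularities are
removable and $(\Delta+2)\psi=\chi_0\langle a,x\rangle$ holds on $\S^2$. Multiplying by
$\langle a,x\rangle$ and integrating gives $a=0$. Hence $\psi=\langle c,x\rangle$ for some
$c$. Near $u_i$, we have $\langle c-b_i,x\rangle=\omega v=O(|x-u_i|^\mu)$. As $\mu>1$,
this forces $b_i=c$. Since $\sum b_i=0$, we get $c=0$ and $\xi=0$.

Now let $y\in\boW^2$. By Lemma \ref{cylinder}, there is $v_i\in\boW^4(\R\times\S^1)$ with
$(P+U_0)v_i=\chi_iy$. Subtracting $L_0(\sum\chi_iv_i,0,0)$ from $y$, we may assume that
$y$ vanishes on each $E_i$. Choose $a$ so that
$\omega\rho_0^{-2}y+\chi_0\langle a,x\rangle$ is orthogonal to the linear functions in
$L^2(\S^2)$. Then we can solve
$$(\Delta+2)\psi=\omega\rho_0^{-2}y+\chi_0\langle a,x\rangle$$
with $\psi\in\boW^4(\S^2)$, and $\psi$ is smooth near each $u_i$. Let
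$\langle b_i,x\rangle$ have the same value and gradient as $\psi$ at $u_i$. Adding a
linear function to $\psi$, we arrange that $\sum b_i=0$. On $E_i$, the difference
$\psi-\langle b_i,x\rangle$ and all its derivatives in $(s,\theta)$ are $O(e^{-2s})$. As
$\mu<2$, the function $v$ defined by \eqref{L0} is in $\boW^4$, and $L_0(v,b,a)=y$.\cqfd

\section{Solving the equation for small $t$}
\subsection{A uniform inverse}
The operator $L_t$ does not converge to $L_0$ in norm, since the new spheres of the ends
appear far out in $E_i$. But in that region Lemma \ref{cylinder} applies.

\begin{proposition}
\label{inverse}
For small $t$, $L_t:\boB\to\boW^2$ is invertible and $\|L_t^{-1}\|\leq C$.
\end{proposition}
Proof: we show that
\begin{equation}
\label{apriori}
\|\xi\|\leq C\,\big\|\big((1-\lambda)L_0+\lambda L_t\big)\xi\big\|_2
\qquad\mbox{for all $\lambda\in[0,1]$ and small $t$.}
\end{equation}
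Given such an estimate along a segment of operators, one endpoint is onto if the other is
(the method of continuity, \cite[Theorem 5.2]{gt}). So \eqref{apriori} and Proposition
\ref{t0} imply the result.

If \eqref{apriori} fails, there are $t_k\to0$, operators
$A_k=(1-\lambda_k)L_0+\lambda_kL_{t_k}$ and unit vectors $\xi_k\in\boB$ with
$A_k\xi_k\to0$. Let $v_k$ be the first component of $\xi_k$. On compact sets the
coefficients of $A_k$ converge smoothly to those of $L_0$, so $L_0\xi_k\to0$ in
$\boW^2_{\loc}$. As $L_0$ is injective, $\xi_k\to0$ weakly. So the finite dimensional
components of $\xi_k$ tend to $0$, and $v_k\to0$ in $\boW^3_{\loc}$ by Rellich's theorem.
The interior elliptic estimate for $L_0$ then gives $v_k\to0$ in $\boW^4_{\loc}$.

Let $\eta(s)=\chi_i(s-1)$, which is supported in $E_i$. There $A_k\xi_k=(P+V_k)v_k$, where
$V_k$ is a convex combination of $U_0$ and $U_{4t_k\tau_i}$. So $|V_k|\leq\frac54$ and
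$V_k$ is bounded in $C^2$, uniformly in $k$. The commutator $[P,\eta]$ has compact
support, so
$$(P+V_k)(\eta v_k)=\eta A_k\xi_k+[P,\eta]v_k\to0\quad\mbox{in }\boW^2.$$
By Lemma \ref{cylinder}, $\eta v_k\to0$ in $\boW^4$. This holds for each $i$, so
$\|\xi_k\|\to0$, a contradiction.\cqfd

\subsection{The fixed point}
By Propositions \ref{bounds} and \ref{inverse} we may decrease $\delta$, independently of
$t$, so that the differential of
$$\xi\mapsto\xi-L_t^{-1}\boF_t(\xi)$$
has norm at most $\frac12$ on the ball $\|\xi\|\leq\delta$. This map moves the origin by
at most $Ct$, so for small $t$ it is a contraction of the ball. Hence $\boF_t$ has a
unique zero $\xi_t=(v_t,b_t,a_t)$ in this ball, $d\boF_t(\xi_t)$ is invertible, and
$$\|\xi_t\|\leq Ct.$$
Put $f_t=f_{t,\xi_t}$. The function $v_t\in C^{2,1/2}_{\loc}$ solves an elliptic equation
with smooth coefficients, so $f_t$ is smooth. On compact subsets of $\Sigma$, $f_t$ is
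within $O(t)$ of the inclusion in $C^2$. On $E_i$ we have
\begin{equation}
\label{end}
f_t=X_{4t\tau_i}+b_{i,t}+w\,N_{4t\tau_i},\qquad
|b_{i,t}|\leq Ct,\qquad|Jw|\leq Ct\,e^{-\mu s}.
\end{equation}

\subsection{Balancing}
\begin{proposition}
\label{cmc}
For small $t>0$, we have $a_t=0$. Hence $f_t$ is CMC-1.
\end{proposition}
Proof: we know that $2(1-H)=\chi_0\langle a_t,x\rangle$. Integrate \eqref{flux} over
$\Sigma$ minus the caps $\{s>s_0\}$, and let $s_0\to\infty$ with $t$ fixed. After a
translation by $-b_{i,t}-h(s_0)u_i$, the map $f_t$ is bounded on the $i$-th boundary
circle. By \eqref{end}, the flux of this circle therefore tends to that of
$X_{4t\tau_i}$, which is $8\pi t\tau_iu_i$. So, by \eqref{balancing},
$$\int_\Sigma\chi_0\langle a_t,x\rangle\,\nu\,dA=8\pi t\sum_{i=1}^n\tau_iu_i=0.$$
On the support of $\chi_0$, we have $\nu\,dA=(x+O(t))\,dA_{\S^2}$. Taking the scalar
product with $a_t$, we obtain
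$$\int_{\S^2}\chi_0\langle a_t,x\rangle^2\,dA_{\S^2}\leq Ct\,|a_t|^2.$$
The left side is a positive definite quadratic form in $a_t$, independent of $t$. Hence
$a_t=0$ for small $t$.\cqfd

\subsection{Smoothness with respect to $t$}
\begin{proposition}
\label{smooth}
For $\varepsilon$ small, $(t,x)\mapsto f_t(x)$ is smooth on $(0,\varepsilon)\times\Sigma$.
\end{proposition}
Proof: the periods of the ends vary with $t$, so we first make them constant. Take
$\varepsilon$ such that $\|\xi_t\|<\delta/2$ for $t<\varepsilon$, and fix
$t_0\in(0,\varepsilon)$. Let $\kappa_i=T(4t\tau_i)/T(4t_0\tau_i)$. For $t$ near $t_0$, let
$\Lambda_t$ be the diffeomorphism of $\Sigma$ given near $u_i$ by
$$(s,\theta)\mapsto\big(s+(\kappa_i-1)\chi_i(s)\,s,\ \theta\big)$$
and by the identity elsewhere. Define
$$\boG(t,v,b,a)=\boF_t(v\circ\Lambda_t^{-1},b,a)\circ\Lambda_t.$$
For large $s$, this is $\Phi$ evaluated at $r(\kappa_is)$, $\varphi(\kappa_is)$,
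$m(\kappa_is)$ and at the jet of $v$, with $\partial_s$ replaced by
$\kappa_i^{-1}\partial_s$. The functions $r(\kappa_is)$ and $\varphi(\kappa_is)\bmod2\pi$
are smooth in $(t,s)$, and are periodic in $s$ with a period independent of $t$. Also
$m(\kappa_is)=e^{-\mu\kappa_is}/r(\kappa_is)$. So all derivatives of these three functions
with respect to $(t,s)$ are bounded for $t$ near $t_0$. By Lemma \ref{composition},
$\boG$ is smooth near $(t_0,\xi_{t_0})$.

Since $\boG(t_0,\cdot)=\boF_{t_0}$ and $d\boF_{t_0}(\xi_{t_0})$ is invertible, the
implicit function theorem gives a smooth curve $t\mapsto(\hat v_t,\hat b_t,\hat a_t)$ of
zeros of $\boG$ through $\xi_{t_0}$. Composition with $\Lambda_t^{-1}$ has norm at most
$2$ on $\boW^4$ for $t$ near $t_0$. Thus
$(\hat v_t\circ\Lambda_t^{-1},\hat b_t,\hat a_t)$ is a zero of $\boF_t$ of norm less than
$\delta$, and so it equals $\xi_t$.

Finally, $t\mapsto\hat v_t$ is smooth with values in $C^{2,1/2}_{\loc}$, and $\hat v_t$
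solves an elliptic equation with coefficients smooth in $(t,x)$. We apply the interior
Schauder estimates to this equation and, in turn, to its derivatives with respect to $t$.
They bound locally all derivatives of $\hat v$ in $(t,x)$. So $\hat v$, $v$ and $f$ are
smooth in $(t,x)$.\cqfd

\section{Geometry of the immersion}
\subsection{Delaunay ends}
By \eqref{end}, $f_t$ converges exponentially in $C^2$ to $X_{4t\tau_i}+b_{i,t}$ on $E_i$.
For fixed $t>0$, the Schauder estimates give the same for higher derivatives. So the end
at $u_i$ has Delaunay type, with weight $8\pi t\tau_i$ and axis
$b_{i,t}+[0,\infty)u_i$. Since $h\to+\infty$, $f_t$ is proper. With Propositions
\ref{cmc} and \ref{smooth}, this proves Theorem \ref{main} apart from Points 2 and 3.

\subsection{Cutting off the ends}
\label{cut}
From now on all $\tau_i$ are positive. On $E_i$, Equation \eqref{end} reads
$$f_t=b_{i,t}+R\,e(\theta)+Z\,u_i,\qquad R=r+w\cos\varphi,\qquad Z=h+w\sin\varphi.$$
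By \eqref{radius} we have $|Jw|\leq Ctr$. As $\tau=4t\tau_i>0$, it follows that for small
$t$
\begin{equation}
\label{monotone}
R\geq(1-Ct)r>0,\qquad
\partial_sZ\geq r^2+\tau-Ctr\geq(2\sqrt\tau-Ct)\,r>0.
\end{equation}
So each meridian $\{\theta=\mbox{constant}\}$ is mapped to a graph over the axis, inside
the open half-plane of angle $\theta$. In particular {\em $f_t$ embeds $E_i$}.

Fix any $\sigma_1\geq\sigma$ and let $c=\tanh(\sigma_1+1)$. For small $t$, the set of
points of $E_i$ where $\langle f_t,u_i\rangle=c$ is a closed curve $\gamma_i$, which is
$C^1$-close to the circle $\{s=\sigma_1+1\}$. These curves cut $\Sigma$ into a compact
domain $\Sigma_0$ and $n$ closed punctured disks $\Sigma_i\subset\{s\geq\sigma_1\}$. On
$\Sigma_0$, the map $f_t$ is an embedding because it is $C^1$-close to the inclusion.
Moreover
\begin{equation}
\label{sides}
\langle f_t,u_i\rangle<c\ \mbox{ on }\Sigma_0\setminus\gamma_i,\qquad
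\langle f_t,u_i\rangle>c\ \mbox{ on }\Sigma_i\setminus\gamma_i.
\end{equation}
Inside $E_i$ this follows from \eqref{monotone}. On $\Sigma_0\setminus E_i$ it follows
from $\langle f_t,u_i\rangle\leq\tanh\sigma+O(t)$.

\subsection{Embeddedness}
\begin{proposition}
If any two of the vectors $u_i$ make an angle greater than $\frac\pi3$, then $f_t$ is an
embedding for small $t>0$.
\end{proposition}
Proof: choose $\beta>\frac\pi6$ with $2\beta$ smaller than all these angles. The open
cones
$$K_i=\{y\in\R^3:\ {\rm dist}(y,\R u_i)\cos\beta-\langle y,u_i\rangle\sin\beta<0\}$$
have half-angle $\beta$, so they are disjoint. Since $\sin\beta>\frac12$, we can take
$\sigma_1$ in Section \ref{cut} such that $2\tanh\sigma_1\sin\beta>1$.

As $\tau>0$, we have $r<r+\tau/r=\cos\varphi\leq1$. So $q=\sqrt{1-r^2}$ is smooth and
$|\sin\varphi|\leq q$. Therefore
$$(q+h)'=\frac{r^2\sin\varphi}{q}+r^2+\tau>0.$$
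At $s=\sigma_1$, the value of $q+h$ tends to $2\tanh\sigma_1$ as $t\to0$. Hence there is
$c_0>0$ such that $(q+h)\sin\beta\geq1+c_0$ for all $s\geq\sigma_1$ and all small $t$.
Since $r^2+q^2=1$, this gives
$$r\cos\beta-h\sin\beta=(r\cos\beta+q\sin\beta)-(q+h)\sin\beta\leq-c_0.$$
By \eqref{end}, $f_t-X_{4t\tau_i}=O(t)$ uniformly on $E_i$. So
$f_t(\Sigma_i)\subset K_i$ for small $t$, and the sets
$f_t(\Sigma_1),\dots,f_t(\Sigma_n)$ are disjoint. By \eqref{sides}, $f_t(\Sigma_i)$ meets
$f_t(\Sigma_0)$ only along $f_t(\gamma_i)$. As $f_t$ is injective on each piece, it is an
injective proper immersion.\cqfd

\subsection{Alexandrov-embeddedness}
We use the same definition as \cite{traizet}, which comes from \cite{gks}.
\begin{definition}
A proper CMC immersion $f:\Sigma\to\R^3$ with embedded ends is Alexandrov-embedded if
$\S^2$ is the boundary of a compact $3$-manifold $W$ such that $f$ extends to a proper
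immersion of $W\setminus\{u_1,\dots,u_n\}$, with the mean curvature vector pointing into
$W$.
\end{definition}

\begin{proposition}
For small $t>0$, $f_t$ is Alexandrov-embedded.
\end{proposition}
Proof: as in \cite{traizet}, we keep the ends apart by gluing them abstractly. The curve
$f_t(\gamma_i)$ bounds a disk $D_i$ in the plane $\{\langle y,u_i\rangle=c\}$. As $t\to0$,
these disks converge to disjoint sections of the closed unit ball, so they are disjoint
for small $t$. By \eqref{sides}, $f_t(\Sigma_0)\cup D_1\cup\dots\cup D_n$ is a piecewise
smooth embedded sphere. By Alexander's theorem, such a sphere bounds a ball $W_0$. This
ball lies in the convex hull of $f_t(\Sigma_0)$, hence in each half-space
$\{\langle y,u_i\rangle\leq c\}$. By \eqref{monotone}, the set
$$W_i=\{b_{i,t}+\lambda R\,e(\theta)+Z\,u_i:\ (s,\theta)\in\Sigma_i,\ 0\leq\lambda\leq1\}$$
is a solid half-cylinder, homeomorphic to $D_i\times[0,\infty)$. It is bounded by
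$D_i\cup f_t(\Sigma_i)$ and lies in $\{\langle y,u_i\rangle\geq c\}$.

Take the disjoint union of $W_0,\dots,W_n$, and glue each $W_i$ to $W_0$ along $D_i$. The
two pieces lie on opposite sides of the plane of $D_i$, and $f_t$ is smooth across
$\gamma_i$ and transverse to this plane. So the result is a $3$-manifold with boundary
$\Sigma$, and the inclusions define a proper immersion of it which extends $f_t$. Adding
one point at infinity to each $W_i$ turns it into a closed ball $W$. The normal $\nu$
points out of $W$, so the mean curvature vector $-\nu$ points inside. The ends are
embedded by Section \ref{cut}.\cqfd
\medskip

The proof of Theorem \ref{main} is complete.

\appendix
\section{Composition in Sobolev spaces}
For completeness we recall the standard fact used in Propositions \ref{bounds} and
\ref{smooth}.
\begin{lemma}
\label{composition}
Let $F(x,y,p)$ be a smooth function of $x\in\Sigma$, of $y$ in a ball of $\R^d$, and of a
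$2$-jet $p$ at $x$ with $|p|\leq\delta_0$. Assume that $F$ and all its derivatives are
bounded, and that $F(x,y,0)=0$ for $x$ outside a compact set $K$. Then
$(y,v)\mapsto F(\cdot,y,Jv)$ is a smooth map to $\boW^2$, for $v$ in a ball of $\boW^4$
whose radius depends only on $\delta_0$. Its derivatives are bounded in terms of $K$ and
the bounds on $F$.
\end{lemma}
Proof: the map $v\mapsto p=Jv$ is bounded and linear from $\boW^4$ to $\boW^2$. If
$p\in\boW^2$, then $p\in L^\infty$ and $\nabla p\in L^4$. So $\boW^2$ is an algebra. By
the chain rule, if $G(x,p)$ is bounded in $C^2$ and $\|p\|_2$ is small, multiplication by
$G(\cdot,p)$ is an operator on $\boW^2$ of norm at most $C\|G\|_{C^2}$. The identity
$$F(\cdot,y,p)=F(\cdot,y,0)+\int_0^1\partial_pF(\cdot,y,\lambda p)\,p\,d\lambda$$
then shows that $F(\cdot,y,p)$ is bounded in $\boW^2$, and the same holds for the
derivatives of $F$ with respect to $y$. Now apply Taylor's formula of order $k$ in
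$(y,p)$, at each point $x$. By the above, its terms are bounded multilinear functions of
the increment, with values in $\boW^2$. The integral remainder is uniformly of order $k+1$
in $\boW^2$. Since $k$ is arbitrary, the lemma follows.\cqfd

\end{document}
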